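# The subsolution theorem for quaternionic Hessian equations: degenerate data, curved backgrounds, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Zhou and Zhu proved that a subsolution implies smooth solvability of the Dirichlet problem for quaternionic $k$-Hessian equations with positive right-hand side on flat domains. We prove a $C^2$ estimate that is independent of the infimum of the right-hand side and requires no geometric condition on the boundary. It holds for general concave operators on hyperkähler and positive quaternionic Kähler manifolds, and for real, complex and octonionic equations on flat domains. It gives smooth solutions for positive data and globally $C^{1,1}$ solutions for degenerate data. We also show that the subsolution theorem is false on a locally flat HKT Hopf manifold. On the same closed manifold, the quaternionic Calabi–Yau equation has no smooth solution for some smooth positive density.

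## 1. Introduction

### 1.1. Previous results

Let $D\Subset\mathbb H^n$ be a smooth domain and $2\le k\le n$. Let $f(q,z)$ be smooth, with $f>0$ and $f_z\ge0$. Ma, Zhou and Zhu [MZZ, Theorem 1.1] proved that
$$\sigma_k(\operatorname{Hess}_{\mathbb H}u)=f(q,u)\ \text{ in }D,\qquad u=\varphi\ \text{ on }\partial D \tag{1.1}$$
has a unique smooth admissible solution if it has a smooth admissible subsolution. They also treat quotients of $\mathbb H^n$ by translations. The case $k=n$ is due to Alesker [Al] for balls, and to Zhu [Zh] and Ma–Zhu [MZ] in general.

The strongest related results known to me are the following.

* Pidaparthy and Rubinstein [PR] solve constant coefficient, convex, *non-degenerate* equations in $\mathbb R^N$ that are invariant under a group acting transitively on the sphere. They assume a strict boundary convexity condition. They remark that a subsolution can replace it, and that their strategy can be used on manifolds with the corresponding holonomy.
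* Subsolution theorems with positive right-hand side are due to Guan [G2] for real Hessian equations, and to Ma–Wu–Zhu [MWZ] for the octonionic Monge–Ampère equation.
* For *degenerate* equations, global $C^{1,1}$ estimates were proved by Krylov [K1, K2] and Ivochkina–Trudinger–Wang [ITW] under strict boundary convexity. Without that condition, the results concern particular equations or boundaries. Examples are the real Monge–Ampère equation [G1], pseudoconcave boundaries [CTW], and punctured domains [GMYZ, MWZ].
* On *closed* hyperkähler manifolds, quaternionic equations were solved by Dinew–Sroka [DS] and Gentili–Vezzoni [GV].

### 1.2. The main theorem

Let $N\ge2$, and let $G\subset O(N)$ be a closed subgroup acting transitively on $S^{N-1}$. We consider operators satisfying the following conditions.

**(F1)** $\Gamma\subsetneq\operatorname{Sym}(N)$ is nonempty, open, convex and $G$-invariant. It is stable under adding nonnegative matrices.

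**(F2)** $F\in C^\infty(\Gamma)\cap C(\overline\Gamma)$ is concave and $G$-invariant. In $\Gamma$, $F$ is positive and $DF$ is positive definite. On $\partial\Gamma$, $F=0$.

Let $(M,g)$ be a compact connected Riemannian $N$-manifold with nonempty smooth boundary. Suppose it has a $G$-structure preserved by the Levi-Civita connection. Then $F$ is defined on symmetric 2-tensors. With the convention that $\langle R(\xi,e)e,\xi\rangle$ is a sectional curvature, assume:

**(R)** $\sum a^{ij}\langle R(\xi,e_i)e_j,\xi\rangle\ge0$ for every vector $\xi$, every $G$-frame $(e_i)$, and every $a=DF(A)$ with $A\in\Gamma$.

Given a smooth symmetric 2-tensor $\chi$, consider
$$F(\chi+\nabla^2u)=\psi(x,u)\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M. \tag{1.2}$$
We assume that $\psi(x,z)\ge0$ is nondecreasing in $z$, and that one of the following holds:

* **(i)** $\psi$ is convex in $z$, for example independent of $z$;
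* **(ii)** $\chi=0$, $\Gamma$ is a cone, and $F$ is homogeneous of degree one.

A function $u\in C^2(M)$ is *admissible* if $\chi+\nabla^2u\in\Gamma$ on all of $M$.

**Theorem A.** *Under these assumptions, suppose that an admissible $\underline u\in C^\infty(M)$ satisfies $F(\chi+\nabla^2\underline u)\ge\psi(x,\underline u)$ and $\underline u|_{\partial M}=\varphi$.*

*(a) If $\psi$ is smooth and positive, then (1.2) has a unique admissible solution $u\in C^\infty(M)$. It satisfies $u\ge\underline u$ and*
$$\|u\|_{C^2(M)}\le C. \tag{1.3}$$
*Here $C$ depends only on $(M,g,F,\chi,\underline u)$ and an upper bound for $\|\psi\|_{C^2(M\times \mathcal I)}$, where $\mathcal I$ is a compact interval determined by $(M,g,F,\chi,\underline u)$. In particular, $C$ does not depend on $\inf\psi$.*

*(b) If $\psi\ge0$ is only locally $C^{1,1}$ on $M\times\mathbb R$, there is a unique $u\in C^{1,1}(M)$ with boundary values $\varphi$ such that $\chi+\nabla^2u\in\overline\Gamma$ and the equation holds almost everywhere.*

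For a symmetric form $A$ on $\mathbb H^n$, put $A^{\mathbb H}=\frac14(A+I^TAI+J^TAJ+K^TAK)$. Let $\lambda(A^{\mathbb H})\in\mathbb R^n$ denote its quaternionic eigenvalues. The quaternionic Hessian is $(\nabla^2u)^{\mathbb H}$.

**Corollary B.** *Let $M^{4n}$, $n\ge2$, be hyperkähler, or quaternionic Kähler with nonnegative scalar curvature. Let $\gamma\subsetneq\mathbb R^n$ be an open convex symmetric cone containing the positive orthant. Let $\mathfrak f\in C^\infty(\gamma)\cap C(\overline\gamma)$ be symmetric and concave, with $\mathfrak f>0$ and $\partial_i\mathfrak f>0$ in $\gamma$, and $\mathfrak f=0$ on $\partial\gamma$. Then Theorem A applies to $F(A)=\mathfrak f(\lambda(A^{\mathbb H}))$. Examples are*
$$\sigma_k^{1/k},\qquad(\sigma_k/\sigma_l)^{1/(k-l)}\quad(l<k),\qquad\prod_{i}\Big(\sum_{j\ne i}\lambda_j\Big)^{1/n}.$$

The theorem of [MZZ] is part (a), under hypothesis (ii), with $M$ flat, $\mathfrak f=\sigma_k^{1/k}$ and $\psi=f^{1/k}$. There the constant in (1.3) depends on $\inf f$.

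The regularity in (b) is optimal, by the analogue of a classical example of Gamelin and Sibony. On the unit ball of $\mathbb H^2$, the convex function $\max\{|q_1|^2-\frac12,|q_2|^2-\frac12,0\}^2$ has smooth boundary values and solves (1.1) with $k=2$ and $f=0$. It is not $C^2$.

### 1.3. Failure on HKT manifolds

The quaternionic Monge–Ampère equation makes sense on every hypercomplex manifold. However, the subsolution theorem does not extend to that setting, even when the hypercomplex structure is locally flat.

**Theorem C.** *The Hopf manifold*
$$\mathcal X=(\mathbb H^2\setminus\{0\})/\langle(x,q)\mapsto(2x,2^{10}q)\rangle$$
*carries an HKT form $\Omega$ with the following properties.*

*(a) There are a smooth domain $D\subset\mathcal X$ with a defining function strictly plurisubharmonic on $\overline D$, a function $\varphi\in C^\infty(\partial D)$, and a positive $f\in C^\infty(\overline D)$, such that*
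$$(\partial\partial_Ju)^2=f\,\Omega^2,\qquad u|_{\partial D}=\varphi$$
*has a smooth strictly plurisubharmonic subsolution but no plurisubharmonic solution in $C^\infty(\overline D)$.*

*(b) There is a positive $f\in C^\infty(\mathcal X)$ such that $(\Omega+\partial\partial_Ju)^2=\kappa f\,\Omega^2$ has no solution with $u\in C^\infty(\mathcal X)$ and $\kappa>0$ constant.*

Alesker and Verbitsky [AV2] conjectured smooth solvability on compact HKT manifolds with holomorphically trivial canonical bundle; see [GTV] for the present status. The problem is also studied without that hypothesis, with the unknown constant $\kappa$ [AS, DS]. Part (b) shows that smooth solvability fails in that generality. It does not decide the original conjecture, because the canonical bundle of $\mathcal X$ is nontrivial.

### 1.4. What is new

The main new results are the uniform estimate (1.3) and the $C^{1,1}$ theorem for an arbitrary smooth boundary, together with Theorem C. The first two strengthen [MZZ] already for (1.1). To my knowledge they are also new for real and complex $k$-Hessian equations on general domains, apart from the special cases above. These equations correspond to $G=O(N)$ and $G=U(n)$, and the octonionic equation corresponds to $G=\mathrm{Spin}(9)$. Corollary B also allows curved quaternionic backgrounds and general operators with variable data.

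The use of transitive groups follows [PR]. Lemma 3 generalizes an estimate in [MZZ, §4.1]. The scheme of Section 4, and the idea of letting the direction of differentiation vary, come from Krylov [K1, K2]; see also [ITW]. The new ingredient is a pair of barriers on the tangent bundle that use the subsolution in place of boundary convexity. Theorem C uses a partial Legendre transform, as in Donaldson [Do].

## 2. Proof of Corollary B

Take $G=Sp(n)Sp(1)$. Conditions (F1) and (F2) are standard properties of functions of eigenvalues; see [CNS, GV]. We check (R).

The map $A\mapsto A^{\mathbb H}$ is an orthogonal projection and $F$ factors through it. Hence $a=DF(A)$ commutes with $I,J,K$, and is a positive combination of projections onto quaternionic lines. It therefore suffices to show
$$\sum_{Q\in\{1,I,J,K\}}\langle R(\xi,Qe)Qe,\xi\rangle\ge0. \tag{2.1}$$

First suppose that the values of $R$ commute with $I,J,K$. The Bianchi identity gives the usual Kähler formula
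$$\langle R(\xi,e)e,\xi\rangle+\langle R(\xi,Ie)Ie,\xi\rangle=\langle R(\xi,I\xi)Ie,e\rangle.$$
Replacing $e$ by $Je$ changes the sign of the right side. So the sum in (2.1) vanishes.

In the quaternionic Kähler case, Alekseevskii's decomposition [Sa] writes $R$ as a curvature tensor of this type plus a multiple of the curvature tensor of $\mathbb HP^n$. The multiple has the sign of the scalar curvature. Since $\mathbb HP^n$ has positive sectional curvature, (2.1) follows. ∎

## 3. A barrier and the differential inequalities

In Sections 3 and 4, $\psi$ is smooth and $u$ is a smooth admissible solution. The positive constants $c,C$, and those implicit in $O(\cdot)$, have the dependence stated in Theorem A. Subscripts indicate further dependence.

Fix a smooth function $d$, positive in the interior of $M$, that equals the distance to $\partial M$ on a collar $\{d\le d_0\}$. In the collar, write $\nu=\nabla d$. Put
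$$H=\nabla^2u,\quad A=\chi+H,\quad a=DF(A),\quad \mathcal T=1+\operatorname{tr}a+|\operatorname{tr}(aH)|,$$
$$L=a^{ij}\nabla_i\nabla_j,\qquad\mathcal L=L-\psi_z(x,u),\qquad\mathcal R\xi=a^{ij}R(\xi,e_i)e_j.$$
The operator $L$ also acts on tensors. By (R), $\mathcal R$ is a nonnegative symmetric endomorphism, and $|\mathcal R|\le C\operatorname{tr}a$. For vectors we write $\|X\|^2=\langle aX,X\rangle$. Every endomorphism $B$ satisfies
$$|aB|^2\le\mathcal T\operatorname{tr}(B^TaB). \tag{3.1}$$

By transitivity, the $G$-average of a matrix $A\in\Gamma$ is $\frac{\operatorname{tr}A}{N}\mathrm{Id}$. This average lies in $\Gamma$. Since $\Gamma\ne\operatorname{Sym}(N)$, (F1) shows that the trace is bounded below on $\Gamma$. Thus
$$\Delta u\ge-C_0. \tag{3.2}$$
Let $h$ solve $\Delta h=-C_0$ with boundary values $\varphi$. The comparison principle gives
$$\underline u\le u\le h.$$
This bounds $u$ on $M$ and $|\nabla u|$ on $\partial M$. We take $\mathcal I=[\min\underline u,\max h]$.

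Next we make the subsolution strict. Put $\underline A=\chi+\nabla^2\underline u$ and solve the linear problem
$$\operatorname{tr}\big(DF(\underline A)\nabla^2w\big)=1,\qquad w|_{\partial M}=0.$$
By the strong maximum principle and Hopf's lemma, $w\le-cd$. Let $u_*=\underline u+\eta_0w$ and $A_*=\chi+\nabla^2u_*$. Choosing $\eta_0>0$ small and then $\varepsilon_0>0$ small, we have
$$A_*-\varepsilon_0g\in\Gamma,\qquad F(A_*-\varepsilon_0g)\ge F(\underline A)+\varepsilon_0. \tag{3.3}$$
Set $v=u-u_*$. Then $cd\le v\le Cd$.

**Lemma 1.** *There is a smooth function $\Phi$ such that*
$$cd\le\Phi\le Cd,\qquad|\nabla\Phi|\le C(1+|\nabla u|),\qquad\mathcal L\Phi\le-\mathcal T.$$

*Proof.* Concavity gives $F(A_*-\varepsilon_0g)-F(A)\le-Lv-\varepsilon_0\operatorname{tr}a$. Hence
$$Lv\le-\varepsilon_0(1+\operatorname{tr}a)+\psi(x,u)-\psi(x,\underline u). \tag{3.4}$$

In case (i), $\psi(x,u)-\psi(x,\underline u)\le\psi_z(x,u)v$. So $\mathcal Lv\le-\varepsilon_0(1+\operatorname{tr}a)$. It follows that
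$$|\operatorname{tr}(aH)|\le-\mathcal Lv+C(1+\operatorname{tr}a)\le-C\mathcal Lv,$$
and a large multiple of $v$ works.

In case (ii), $\operatorname{tr}(aH)=\psi$ is bounded, and $\operatorname{tr}(aB)\ge F(B)$ for all $B\in\Gamma$. By (3.3), $Lu_*\ge\varepsilon_0(1+\operatorname{tr}a)\ge c\mathcal T$. By (3.4), there is $v_0>0$ such that $Lv\le-c\mathcal T$ wherever $v\le v_0$.

Let $\bar v$ be a small positive multiple of $1+\max u_*-u_*$ with $\bar v\le v_0$. Let $\theta$ be smooth, concave and nondecreasing, with $\theta(s)=s$ near $0$ and $\theta$ constant for $s\ge1$. The function $\bar v\,\theta(v/\bar v)$ is concave in $(v,\bar v)$. With $s=v/\bar v$, this gives
$$L\big(\bar v\,\theta(s)\big)\le\theta'Lv+(\theta-s\theta')L\bar v\le-c\mathcal T.$$
Indeed, both coefficients are nonnegative, their sum is at least $\theta(1)$, and $\theta'=0$ where $v\ge v_0$. A large multiple of $\bar v\,\theta(s)$ works. ∎

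**Lemma 2.** $|\nabla u|\le C$.

*Proof.* The Ricci identity reads
$$(\nabla_XH)(Y,Z)-(\nabla_YH)(X,Z)=\langle R(X,Y)\nabla u,Z\rangle. \tag{3.5}$$
Differentiating the equation and using (3.5), we obtain
$$L\nabla u=\psi_z\nabla u+\mathcal R\nabla u+O(\mathcal T). \tag{3.6}$$
Where $\nabla u\ne0$, we have $L|\nabla u|\ge\langle L\nabla u,\nabla u\rangle/|\nabla u|$. Since $\mathcal R\ge0$, it follows that $\mathcal L|\nabla u|\ge-C\mathcal T$. Thus $|\nabla u|-(C+1)\Phi$ has no positive interior maximum. ∎

From now on $|\nabla\Phi|\le C$ and $L\nabla u=O(\mathcal T)$. Consequently, every vector field $X$ satisfies
$$|L(Xv)|\le C\|X\|_{C^2}(\mathcal T+|aH|). \tag{3.7}$$

In the collar, let $\Pi$ be the orthogonal projection onto $\nu^\perp$, and put $V=\Pi\nabla v$. Note that $V=0$ on $\partial M$.

**Lemma 3.** *For every $K>0$,*
$$L|\nabla u|^2\ge K|aH|-C_K\mathcal T\ \text{ on }M,\qquad L|V|^2\ge K|aH|-C_K\mathcal T\ \text{ in the collar}.$$

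*Proof.* The first inequality follows from $L|\nabla u|^2\ge2\operatorname{tr}(HaH)-C\mathcal T$ and (3.1).

For the second, put $E=\operatorname{tr}(\Pi HaH\Pi)$. We have $\nabla_iV=\Pi He_i+O(1)$ and $LV=O(\mathcal T+|aH|)$. Therefore
$$L|V|^2\ge E-C(\mathcal T+|aH|).$$
By (3.1), $|aH\Pi|\le\sqrt{\mathcal TE}$. So it suffices to prove
$$|aH\nu|\le C(\mathcal T+|aH\Pi|). \tag{3.8}$$

Let $\mathfrak g$ be the Lie algebra of $G$. By transitivity,
$$\text{every }\tau\perp\nu\text{ equals }P\nu\text{ for some }P\in\mathfrak g\text{ with }|P|\le C|\tau|. \tag{3.9}$$
Invariance of $F$ gives $\operatorname{tr}(aAP)=0$ for $P\in\mathfrak g$. Hence
$$\operatorname{tr}(aH\Pi P)-\langle aH\nu,P\nu\rangle=\operatorname{tr}(aHP)=O(|P|\mathcal T).$$
With (3.9), this bounds the tangential part of $aH\nu$. Its normal part is $\operatorname{tr}(aH)-\operatorname{tr}(aH\Pi)$. This proves (3.8). ∎

**Lemma 4.** *Let $\xi$ be a vector field near an interior point $x_0$. Suppose that at $x_0$ we have $|\xi|=1$ and $\nabla\xi=r\,\mathrm{Id}+P$, where $P\in\mathfrak g$ and $|r|+|P|\le K$. Then at $x_0$,*
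$$\mathcal L\big[H(\xi,\xi)\big]\ge2H(\xi,L\xi+\mathcal R\xi)-C_K(\mathcal T+|aH|).$$

*Proof.* Write $\simeq$ for equality up to $O_K(\mathcal T+|aH|)$. Use the derivative of (3.5), commute two derivatives of $H$, and use the derivative of (3.5) again. This gives
$$\begin{aligned}(LH)(\xi,\xi)&\simeq a^{ij}(\nabla^2_{e_i,\xi}H)(e_j,\xi)\\&\simeq a^{ij}(\nabla^2_{\xi,e_i}H)(e_j,\xi)+H(\mathcal R\xi,\xi)\\&\simeq\operatorname{tr}(a\nabla^2_{\xi,\xi}H)+2H(\mathcal R\xi,\xi).\end{aligned}$$
The omitted terms containing $H$ are $a^{ij}\langle R(e_j,\xi)He_i,\xi\rangle$ and $a^{ij}H(e_j,R(e_i,\xi)\xi)$. Both are $O(|aH|)$.

By (3.5), $\nabla H$ is totally symmetric up to $O(1)$. The differentiated equation gives $\operatorname{tr}(a\nabla_\xi H)=O(\mathcal T)$. So in the product rule all terms containing $r$ are $\simeq0$, and
$$L\big[H(\xi,\xi)\big]\simeq2H(\xi,L\xi+\mathcal R\xi)+\Theta,$$
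where
$$\Theta=a^{ij}\big[(\nabla^2_{\xi,\xi}H)(e_i,e_j)+4(\nabla_\xi H)(e_i,Pe_j)+2H(Pe_i,Pe_j)\big].$$

Let $A(t)$ be the value of $A$ at $x_t=\exp_{x_0}(t\xi)$, parallel transported to $x_0$. Put $\tilde A(t)=A(t)(e^{tP}\cdot,e^{tP}\cdot)$. Invariance gives $F(\tilde A(t))=\psi(x_t,u(x_t))$. By concavity,
$$\operatorname{tr}(a\tilde A''(0))\ge\psi_zH(\xi,\xi)-C.$$
Finally, $\operatorname{tr}(a\tilde A''(0))\simeq\Theta+2\operatorname{tr}(aHP^2)\simeq\Theta$. ∎

We will prescribe $\xi$, $\nabla\xi$ and $L\xi$ at a point as follows. In normal coordinates $y$ at $x_0$ and a radially parallel frame, the field
$$\xi=\xi_0+Qy+\frac{|y|^2}{2\operatorname{tr}a(x_0)}\,\zeta \tag{3.10}$$
has $\xi=\xi_0$, $\nabla\xi=Q$ and $L\xi=\zeta$ at $x_0$.

## 4. The second derivative estimate

### 4.1. Tangential and mixed derivatives

**Lemma 5.** *Let $X$ be a vector field with $\|X\|_{C^2}\le C$, and let $\ell\in C^2(M)$. Suppose that $Xv\le\ell$ on $\partial M$, with equality at $y_0$. Then*
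$$\partial_\nu(Xv)(y_0)\le C(1+\|\ell\|_{C^2}).$$

*Proof.* In the collar consider $\Psi=Xv-\ell+|V|^2-\Lambda\Phi$, where $\Lambda=C'(1+\|\ell\|_{C^2})$. For large $C'$, we have $\Psi\le0$ on $\{d=0\}$ and on $\{d=d_0\}$. By (3.7) and Lemmas 1 and 3, we also have $\mathcal L\Psi>0$. Thus $\Psi\le0$. Since $\Psi(y_0)=0$, we get $\partial_\nu\Psi(y_0)\le0$. The gradient of $|V|^2$ vanishes at $y_0$, and the claim follows. ∎

Since $v=0$ on $\partial M$, we have $\nabla^2v=v_\nu\nabla^2d$ on $T\partial M$. Apply Lemma 5 with $\ell=0$ to fields $\pm X$ tangent to $\partial M$. These two facts give
$$|H(\tau,\tau')|+|H(\tau,\nu)|\le C\quad\text{for unit }\tau,\tau'\in T\partial M. \tag{4.1}$$
It remains to bound
$$m=1+\max_{\partial M}|H(\nu,\nu)|$$
and to pass to the interior. For $\xi\in TM$, write $\sigma=\langle\nabla d,\xi\rangle$.

### 4.2. A weak interior estimate without boundary convexity

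**Proposition 6.** *There is a constant $\beta\in(0,\frac12)$ such that, for every $\delta\in(0,1]$,*
$$|H|\le C\Big(\frac{\delta}{d+\delta}\Big)^{\beta}m+C_\delta\quad\text{on }M.$$

*Proof.* Put $\rho=d+\delta$ and $\phi=\Phi+\delta$. Then $c\rho\le\phi\le C\rho$ and $\mathcal L\phi\le-\mathcal T$. For small constants $\mu,\beta>0$, define
$$B(x,\xi)=\phi^{1-\beta}|\xi|^2+\mu\,\omega\sigma^2,\qquad\omega=\phi^\beta\rho^{-2\beta},$$
$$T=\max_{\xi\ne0}\frac{H(\xi,\xi)+|\nabla u|^2|\xi|^2}{B(x,\xi)}.$$
We claim that $T\le C\delta^\beta m+C_\delta$. Since $B\le C\rho^{-\beta}|\xi|^2$, this bounds $H$ from above as required, and (3.2) then gives the lower bound.

We may assume $T>0$. Let the maximum be attained at $(x_0,\xi_0)$, with $|\xi_0|=1$. If $x_0\in\partial M$, the numerator is at most $C+m\sigma^2$ by (4.1), while $B=\delta^{1-\beta}+\mu\delta^{-\beta}\sigma^2$. The claim follows in this case.

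Suppose that $x_0$ is interior. At $x_0$, put
$$X=\frac{\nabla d}{\rho},\qquad Y=\frac{\nabla\phi}{\phi},\qquad r=\frac{\beta\sigma}{2\rho},\qquad Z=\sigma^2\Big(\|X\|^2+\|Y\|^2+\frac{\mathcal T}{\phi}\Big).$$
Use (3.10) to extend $\xi_0$ so that, at $x_0$,
$$\nabla\xi=r\,\mathrm{Id},\qquad L\xi=-\mathcal R\xi-4r\,aX.$$
We now compute at $x_0$. The constants up to (4.3) are independent of $\beta,\mu,\delta$.

*The first term of $B$.* We have $\nabla|\xi|^2=2r\xi$. By (R),
$$L|\xi|^2\le2r^2\operatorname{tr}a-8r\langle aX,\xi\rangle.$$
Also $\mathcal L\phi^{1-\beta}\le-\frac12\phi^{-\beta}\mathcal T$ and $\phi|r|\le C\beta|\sigma|$. Hence
$$\begin{aligned}\mathcal L(\phi^{1-\beta}|\xi|^2)&\le\phi^{-\beta}\big(-\tfrac12\mathcal T+C\beta\sqrt{\mathcal TZ}+C\beta^2Z\big)\\&\le\phi^{-\beta}\big(-\tfrac14\mathcal T+C\beta^2Z\big).\end{aligned} \tag{4.2}$$

*The second term of $B$.* Direct calculation gives
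$$\nabla\sigma=\tfrac12\beta\sigma X+O(1),\qquad L\sigma=\beta\sigma\frac{Ld}{\rho}-2\beta\sigma\|X\|^2+O(\mathcal T),$$
$$\frac{\nabla\omega}{\omega}=\beta(Y-2X),$$
$$\frac{L\omega}{\omega}=\beta\frac{L\phi}{\phi}-2\beta\frac{Ld}{\rho}-\beta\|Y\|^2+2\beta\|X\|^2+\beta^2\|Y-2X\|^2.$$
Insert these formulas in
$$\frac{L(\omega\sigma^2)}{\omega}=\sigma^2\frac{L\omega}{\omega}+2\sigma L\sigma+2\|\nabla\sigma\|^2+4\beta\sigma\langle a(Y-2X),\nabla\sigma\rangle.$$
The terms containing $Ld/\rho$ cancel. This is why no sign condition on $Ld$, and so no boundary convexity, is needed. The last two terms are at most $C\beta^2Z+C\mathcal T$. Since $L\phi/\phi\le\psi_z-\mathcal T/\phi$ and $\psi_z\ge0$, we obtain
$$\mathcal L(\omega\sigma^2)\le\omega\big(-\beta Z+C\beta^2Z+C\mathcal T\big). \tag{4.3}$$

We have $c\phi^{-\beta}\le\omega\le C\phi^{-\beta}$. Choose $\mu$ small, and then $\beta$ small compared with $\mu$, both independently of $\delta$. Then (4.2) and (4.3) give
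$$\mathcal LB\le-\tfrac18\phi^{-\beta}\mathcal T\le-c\mathcal T.$$

*The numerator.* Since $H(\xi,L\xi+\mathcal R\xi)=-4rH(\xi,aX)=O_\delta(|aH|)$, Lemmas 4 and 3 give
$$\mathcal L\big[H(\xi,\xi)+|\nabla u|^2|\xi|^2\big]\ge L|\nabla u|^2-C_\delta(\mathcal T+|aH|)\ge-C_\delta\mathcal T.$$
The function $H(\xi,\xi)+|\nabla u|^2|\xi|^2-TB$ has the local maximum $0$ at $x_0$. Therefore $0\ge(cT-C_\delta)\mathcal T$, and $T\le C_\delta$. ∎

### 4.3. Semiconcavity of the normal derivative

**Proposition 7.** *For every sufficiently small $\varepsilon>0$, the intrinsic Hessian of $v_\nu$ on $\partial M$ satisfies*
$$\nabla^2_{\partial M}v_\nu\le(C\varepsilon m+C_\varepsilon)\,g,$$
*where $C$ is independent of $\varepsilon$.*

*Proof.* Let $S=\nabla^2v-v_\nu\nabla^2d$. Its restriction to $\nu^\perp$ is the intrinsic Hessian of $v$ on the level sets of $d$.

We work in the layer $\{d\le\varepsilon\}$. There $\Phi\le C\varepsilon$, so $L\Phi\le-\mathcal T/2$ for small $\varepsilon$. Let $K_1,K_2$ be large constants, chosen below independently of $\varepsilon$. Take $\varepsilon$ so small that $K_1\Phi\le\frac14$, and put $\tilde\Phi=\Phi-K_1\Phi^2$. For $0<\eta\le\varepsilon$, define
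$$b(x,\xi)=\Big(1+\frac\Phi\varepsilon\Big)\sigma^2+\varepsilon|\sigma||\xi|+(K_2\varepsilon\tilde\Phi+\eta)|\xi|^2,$$
$$T=\max_{d\le\varepsilon,\ \xi\ne0}\frac{S(\xi,\xi)+|V|^2|\xi|^2}{b(x,\xi)}.$$
We claim that, uniformly in $\eta$,
$$T\le Cm+C_\varepsilon. \tag{4.4}$$
Assume $T>0$, and let the maximum be attained at $(x_0,\xi_0)$ with $|\xi_0|=1$.

*Case 1: $d(x_0)=0$.* Here $V=0$, and $S$ vanishes on $T\partial M$. By (4.1), the numerator is at most $C|\sigma|+Cm\sigma^2$. So $T\le Cm+C/\varepsilon$.

*Case 2: $d(x_0)=\varepsilon$.* Here $b\ge c\varepsilon^2$. Apply Proposition 6 with $(\delta/\varepsilon)^\beta=\varepsilon^2$. The numerator is at most $C\varepsilon^2m+C_\varepsilon$, which gives (4.4).

*Case 3: $0<d(x_0)<\varepsilon$.* Since $\nabla_{\xi_0}\nu\perp\nu$, (3.9) gives $P\in\mathfrak g$ with $P\nu=\nabla_{\xi_0}\nu$ and $|P|\le C$. Extend $\xi_0$ by (3.10), with $Q=P$ and $\zeta=-\mathcal R\xi_0$. This field has bounded $C^2$ norm near $x_0$. At $x_0$,
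$$\nabla\sigma=\nabla_{\xi_0}\nu-P\nu=0.$$
Hence $|\sigma|\le\hat\sigma:=|\sigma(x_0)|+C|y|^2$ near $x_0$. Define $\hat b$ by replacing $|\sigma|$ with $\hat\sigma$ in the middle term of $b$. Then $\hat b$ is smooth, $\hat b\ge b$, and equality holds at $x_0$.

At $x_0$, using $\nabla\sigma=0$ and $|L\sigma|\le C\mathcal T$, we have
$$L\Big[\Big(1+\frac\Phi\varepsilon\Big)\sigma^2\Big]\le\Big(C|\sigma|-\frac{\sigma^2}{2\varepsilon}\Big)\mathcal T\le C\varepsilon\mathcal T,$$
$$L\big[\varepsilon\hat\sigma|\xi|+\eta|\xi|^2\big]\le C\varepsilon\mathcal T.$$
For $K_1$ large and $\varepsilon$ small, we also have
$$L\big[\tilde\Phi|\xi|^2\big]\le-\tfrac14\mathcal T-2K_1\|\nabla\Phi\|^2+C\|\nabla\Phi\|\sqrt{\mathcal T}+C\varepsilon\mathcal T\le-\tfrac18\mathcal T.$$
Thus $\mathcal L\hat b\le L\hat b\le-\varepsilon\mathcal T$ for large $K_2$.

By Lemma 4 and (3.7), $\mathcal L[S(\xi,\xi)]\ge-C(\mathcal T+|aH|)$. Since $\nabla|V|^2=2HV+O(1)$, we have
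$$\mathcal L\big[|V|^2|\xi|^2\big]\ge L|V|^2-C(\mathcal T+|aH|).$$
Lemma 3 now gives $\mathcal L[S(\xi,\xi)+|V|^2|\xi|^2]\ge-C\mathcal T$. The function $S(\xi,\xi)+|V|^2|\xi|^2-T\hat b$ has the local maximum $0$ at $x_0$. Hence $T\le C/\varepsilon$, and (4.4) is proved.

Let $\eta\to0$. For unit vectors $\xi\perp\nu$, (4.4) gives
$$S(\xi,\xi)\le(C\varepsilon m+C_\varepsilon)\,d.$$
Identify $\{d=t\}$ with $\partial M$ by the normal flow. As $t\to0$, the induced metrics converge smoothly and $v(\cdot,t)/t\to v_\nu$ in $C^2(\partial M)$. Dividing by $t$ proves the proposition. ∎

### 4.4. Proof of (1.3)

Put $\Lambda=1+C\varepsilon m+C_\varepsilon$ and fix $y_0\in\partial M$. By (4.1), $v_\nu$ is bounded in $C^1(\partial M)$. In normal coordinates $y'$ of $\partial M$ at $y_0$, on a ball of fixed radius, Proposition 7 gives
$$v_\nu\le v_\nu(y_0)+\langle\nabla_{\partial M}v_\nu(y_0),y'\rangle+\Lambda|y'|^2.$$
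Patch this majorant with the constant $\max_{\partial M}v_\nu$ by a fixed cutoff, and extend it to $M$. We obtain $\ell$ with $\|\ell\|_{C^2}\le C\Lambda$ and $v_\nu\le\ell$ on $\partial M$, with equality at $y_0$.

Lemma 5 with $X=\nabla d$ gives $H(\nu,\nu)(y_0)\le C\Lambda$. Also $H(\nu,\nu)\ge-C$ on $\partial M$, by (3.2) and (4.1). Therefore
$$m\le C\varepsilon m+C_\varepsilon.$$
Choosing $\varepsilon$ with $C\varepsilon\le\frac12$ bounds $m$. Proposition 6 with $\delta=1$ now gives (1.3). No lower bound for $\psi$ was used. ∎

## 5. Proof of Theorem A

**(a)** Consider (1.2) with right-hand side $\psi_t=(1-t)F(\underline A)+t\psi$, for $0\le t\le1$. Each $\psi_t$ satisfies the hypotheses with subsolution $\underline u$, and $\underline u$ is a solution for $t=0$. The linearization $\mathcal L$ is invertible under Dirichlet conditions. Hence the set of solvable $t$ is open.

By (1.3) and the positivity of $\psi_t$, the tensors $\chi+\nabla^2u_t$ stay in a set $\{A\in\overline\Gamma:|A|\le C,\ F(A)\ge c'\}$ with $c'>0$. This is a compact subset of $\Gamma$. So the equations are concave and uniformly elliptic along the solutions. The Evans–Krylov estimates up to the boundary ([CKNS]; [GT, §17.8]) and Schauder theory give uniform bounds of all orders. The set of solvable $t$ is therefore closed. Uniqueness follows from the comparison principle.

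**(b)** Mollify $\psi$ in $(x,z)$ in charts, shifting the kernel inward near $\partial M$. Patch by a partition of unity in $x$, and add $1/j$. This gives smooth $\psi_j>0$ converging locally uniformly to $\psi$, with locally bounded $C^2$ norms. Monotonicity and convexity in $z$ are preserved. By (3.3) and $u_*\le\underline u$, the function $u_*$ is a subsolution for all large $j$. By (a), the solutions $u_j$ are bounded in $C^2(M)$. A subsequence converges in $C^1$ to some $u\in C^{1,1}(M)$.

Let $x$ be an interior point where $u$ has a second-order Taylor polynomial $p_x$ in normal coordinates $y$. Put $A=\chi+\nabla^2u$ at $x$. For $\eta>0$, the functions $u_j-p_x-\eta|y|^2$ have local maxima tending to $x$. Letting $j\to\infty$ and then $\eta\to0$ gives $A\in\overline\Gamma$ and $F(A)\ge\psi(x,u)$. If this inequality were strict, then $A\in\Gamma$, and the local minima of $u_j-p_x+\eta|y|^2$ would give $F(A)\le\psi(x,u)$. So the equation holds almost everywhere.

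For uniqueness, let $u_1,u_2$ be solutions with $\max(u_1-u_2)>0$. For small $s>0$, put
$$w=(1-s)u_1+su_*\ \text{ in case (i)},\qquad w=u_1+s(u_*-\max u_*)\ \text{ in case (ii)}.$$
In both cases $F(\chi+\nabla^2w)\ge\psi(x,w)+s\varepsilon_0$ almost everywhere. Moreover, $w-u_2$ has a positive maximum at an interior point $x_0$. By Bony's maximum principle, there are points tending to $x_0$ at which the almost everywhere relations hold and $\nabla^2w\le\nabla^2u_2+o(1)g$. The function $F$ is monotone and uniformly continuous on bounded subsets of $\overline\Gamma$. Hence $\psi(x_0,w)+s\varepsilon_0\le\psi(x_0,u_2)$, which contradicts the monotonicity of $\psi$. ∎

## 6. Proof of Theorem C

The notation of this section is independent of Sections 3–5. Write $(x,q)\in\mathbb H^2$, $x_1=\operatorname{Re}x$ and $r=|q|$. Let $\operatorname{Hess}U$ be the quaternionic Hessian, normalized to have diagonal entries $\Delta_xU$ and $\Delta_qU$. Let $\operatorname{MA}(U)$ be its Moore determinant. If $U$ is radial in $q$, the off-diagonal entry has modulus $|\nabla_xU_r|$, so
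$$\operatorname{MA}(U)=\Delta_xU\,\Delta_qU-|\nabla_xU_r|^2. \tag{6.1}$$

The group $\mathcal G=\mathbb R_{>0}\times Sp(1)$ acts by the quaternionic linear maps $(x,q)\mapsto(\lambda x,\lambda^{10}\theta q)$. This action descends to $\mathcal X$. Call $U$ *symmetric* if, for some constant $c_U$,
$$U(\lambda x,\lambda^{10}\theta q)=U(x,q)+c_U\log\lambda.$$
In that case $\operatorname{MA}(U)$ is homogeneous of degree $-22$ in $\lambda$.

### 6.1. The HKT metric

Let $U_1=\frac1{20}\log(|x|^{20}+|q|^2)$. Off the axes, $U_1=\phi(\log|x|,\log r)$, where $\phi$ is convex and $\phi_1,\phi_2>0$. Thus
$$|x|^2r^2\operatorname{MA}(U_1)=(\phi_{11}+2\phi_1)(\phi_{22}+2\phi_2)-\phi_{12}^2>0,$$
and $\operatorname{Hess}U_1>0$ there. On $\{q=0\}$ the Hessian is $\operatorname{diag}(2|x|^{-2},\frac25|x|^{-20})$. On $\{x=0\}$ it is $\operatorname{diag}(0,\frac15r^{-2})$.

The smooth invariant function $U_2=|x|^2e^{-2U_1}$ has Hessian $\operatorname{diag}(8e^{-2U_1},0)$ on $\{x=0\}$. So $U_1+U_2$ is strictly plurisubharmonic near that axis. By compactness of $\mathcal X$, the symmetric function
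$$U_0=(1-\eta)U_1+\eta(U_1+U_2)$$
is strictly plurisubharmonic everywhere for small $\eta>0$.

Hence $\Omega=\partial\partial_JU_0$ descends to a $\mathcal G$-invariant HKT form on $\mathcal X$, and
$$(\partial\partial_JU)^2/\Omega^2=\operatorname{MA}(U)/\operatorname{MA}(U_0);$$
see [AV1]. Let $\Delta_0u$ denote the trace of $\operatorname{Hess}u$ with respect to $\operatorname{Hess}U_0$. This is a linear elliptic operator on $\mathcal X$ with no zeroth-order term.

### 6.2. An obstruction to smoothness

Let $\mathcal C=\{x\ne0:x_1\ge-|x|/2\}$ and $\Sigma=\mathcal C\cap S^3$.

**Lemma 8.** *Let $R:\mathcal C\to(0,\infty)$ be smooth and homogeneous of degree $10$. Suppose that $U$ is smooth, symmetric and strictly plurisubharmonic on $\{x\in\mathcal C,\ r\le R(x)\}$, and that $\operatorname{MA}(U)=\varepsilon|x|^{-22}$ there. Let $P(x)$ be the value of $\frac12r^3U_r$ at $r=R(x)$. Then*
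$$\min_\Sigma P\le C_R\sqrt\varepsilon,$$
*where $C_R$ depends only on $R$.*

*Proof.* Dividing $U$ by $\sqrt\varepsilon$, we may assume $\varepsilon=1$.

*Step 1: the Legendre transform.* Put $t=r^{-2}$ and $p=-U_t=\frac12r^3U_r$. By Whitney's theorem on even functions, $U$ is a smooth function of $(x,s)$, where $s=r^2\ge0$. We have
$$p=s^2U_s,\qquad p_s=\tfrac s4\Delta_qU,\qquad U_s|_{s=0}=\tfrac18\Delta_qU>0.$$
So $\sqrt p=s\sqrt{U_s}$ is smooth, with positive $s$-derivative, including at $s=0$. We may therefore regard $t$ as a function on $\{x\in\mathcal C,\ 0<p\le P(x)\}$. It has the form
$$t(x,p)=p^{-1/2}k(x,\sqrt p), \tag{6.2}$$
where $k$ is smooth and positive up to $p=0$. By symmetry,
$$t(\lambda x,\lambda^{20}p)=\lambda^{-20}t(x,p). \tag{6.3}$$

In the variables $(x,t)$, formula (6.1) becomes
$$\operatorname{MA}(U)=4t^3\big(U_{tt}\Delta_xU-|\nabla_xU_t|^2\big).$$
The function $\hat U(x,p)=U+pt$ satisfies $\hat U_p=t$. Since $t_p=-1/U_{tt}$,
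$$\Delta_x\hat U=\Delta_xU-\frac{|\nabla_xU_t|^2}{U_{tt}}=-\frac{t_p}{4|x|^{22}t^3}=\tfrac18|x|^{-22}(t^{-2})_p.$$
Differentiating in $p$ gives
$$\Delta_xt=\tfrac18|x|^{-22}(t^{-2})_{pp}. \tag{6.4}$$

*Step 2: a singular subsolution.* Define
$$h_0=(|x|+2x_1)|x|^{-11},\qquad h=(x_1^+)^{4/3}|x|^{-14/3},\qquad\tau=h_0\,p^{-1/2}+h\,p^{-5/6}.$$
Then $\tau$ has the homogeneity (6.3). It is positive for $x\in\operatorname{int}\mathcal C$ and vanishes for $x\in\partial\mathcal C$. Also $h\in C^1\cap W^{2,1}_{\rm loc}(\mathbb R^4\setminus\{0\})$.

At points of $\Sigma$,
$$\Delta h_0=80+154x_1\ge3,\qquad\Delta h=\tfrac49h^{-1/2}\quad\text{if }x_1>0.$$
Where $-\frac12<x_1<0$, the function $\tau^{-2}$ is linear in $p$. Where $x_1>0$, we have $h_0\ge1$. Putting $z=hp^{-1/3}/h_0$ there, we find
$$0\le(\tau^{-2})_{pp}=\frac{z(4+10z)}{9h_0^2\,p\,(1+z)^4}\le\frac{10\,z^{-1/2}}{9h_0^2\,p}\le\tfrac{10}9h^{-1/2}p^{-5/6}.$$
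Since $\frac18\cdot\frac{10}9<\frac49$, almost every $x\in\Sigma$ satisfies
$$\Delta_x\tau-\tfrac18(\tau^{-2})_{pp}\ge3p^{-1/2}\quad\text{for all }p>0. \tag{6.5}$$

*Step 3: comparison.* On $\Sigma$ we have $\tau\le3p^{-1/2}+p^{-5/6}$ and $t(x,P(x))=R(x)^{-2}$. Choose $C_R$ so that $\min_\Sigma P>C_R$ implies $\tau<t$ on $\{p=P(x)\}$. We show that this last inequality is impossible.

Suppose that it holds. Put $W=\tau-t$ and $Y=t^{-2}-\tau^{-2}$, and let
$$\mathcal O=\{(x,p):x\in\Sigma,\ 0<p<P(x),\ \tau>t\}.$$
By (6.2), $\mathcal O$ contains the points with $x_1>0$ and $p$ sufficiently small, so it has positive measure. Both $\Delta_xW$ and $Y_{pp}$ are integrable on $\mathcal O$. Indeed, by (6.2), (6.4) and Step 2, they are $O(p^{-1/2}+|x_1|^{-2/3}p^{-5/6})$. Subtracting (6.4) from (6.5) gives
$$\int_{\mathcal O}\Delta_xW\,dS\,dp+\frac18\int_{\mathcal O}Y_{pp}\,dS\,dp>0. \tag{6.6}$$
We show that both integrals are nonpositive.

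Fix $x$ in the interior of $\Sigma$. Then $Y(x,\cdot)$ extends to a $C^1$ function on $[0,P(x)]$. It vanishes at $0$ and is negative at $P(x)$. The slice of $\mathcal O$ over $x$ is $\{Y>0\}$. On each component $(p_1,p_2)$ of this slice,
$$\int_{p_1}^{p_2}Y_{pp}\,dp=Y_p(p_2)-Y_p(p_1)\le0.$$
So the second integral in (6.6) is nonpositive.

For the first integral, put $w(y)=W(y,1)$. By homogeneity, the substitution $y=p^{-1/20}x$ gives
$$\int_{\mathcal O}\Delta_xW\,dS\,dp=20\int_{\{w>0\}}|y|^{-2}\Delta w\,dy. \tag{6.7}$$
The domain of $w$ is $\{y\in\mathcal C:P(y)\ge1\}$. It stays away from the origin, and $w<0$ on its boundary. Extend $w^+$ by zero to $\mathbb R^4$. Kato's inequality gives $\Delta w^+\ge\mathbf 1_{\{w>0\}}\Delta w$ as distributions. Moreover, $w^+\le C|y|^{-10/3}$.

Let $\zeta\ge0$ be a cutoff equal to $1$ on the unit ball. Since $|y|^{-2}$ is harmonic on $\mathbb R^4\setminus\{0\}$ and $w^+$ vanishes near $0$,
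$$\int_{\{w>0\}}\zeta(y/\Lambda)|y|^{-2}\Delta w\le\int w^+\Delta\big(\zeta(y/\Lambda)|y|^{-2}\big)\le C\Lambda^{-10/3}.$$
Letting $\Lambda\to\infty$ shows that (6.7) is nonpositive. This contradicts (6.6). ∎

### 6.3. Proof of Theorem C(a)

On $\{|x|+x_1>0\}$, consider the $\mathcal G$-invariant function
$$\varrho=r^2|x|^{-20}+\alpha(x)-1,\qquad\alpha(x)=\frac{|x|}{4(|x|+x_1)}.$$
For $|x|=1$,
$$\Delta\alpha=\frac{2+x_1}{4(1+x_1)^2}>0,\qquad\Delta_q\varrho=8,\qquad\operatorname{MA}(\varrho)=8\Delta\alpha+1280r^2.$$
So $\varrho$ is strictly plurisubharmonic. Its gradient does not vanish on $\{\varrho=0\}$. The image $D$ of $\{\varrho<0\}$ in $\mathcal X$ is therefore a smooth domain, and $x_1\ge-\frac34|x|$ and $r\le|x|^{10}$ on $\overline D$. Over $\mathcal C$ we have $\alpha\le\frac12$, and $\partial D$ is given by $r=R(x):=|x|^{10}\sqrt{1-\alpha}$.

Let $\varphi\le0$ be a smooth function of $x_1/|x|$ that vanishes over $\mathcal C$ but not on all of $\partial D$. Let
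$$f=\varepsilon|x|^{-22}/\operatorname{MA}(U_0).$$
This is a smooth positive invariant function on $\overline D$. For large $\Lambda$, the function $\varphi+\Lambda\varrho$ is a strictly plurisubharmonic subsolution.

Suppose that a plurisubharmonic solution $u\in C^\infty(\overline D)$ exists. It is strictly plurisubharmonic because $f>0$. It is unique by the comparison principle, and hence $\mathcal G$-invariant.

Let $\bar u$ be the $\Delta_0$-harmonic extension of $\varphi|_{\partial D}$. Then $u\le\bar u$, with equality on $\partial D$. The nonconstant function $\bar u$ attains its maximum $0$ at every boundary point over $\mathcal C$. Hopf's lemma gives
$$u_r\ge\bar u_r\ge c>0\qquad\text{for }x\in\Sigma,\ r=R(x),$$
with $c$ independent of $\varepsilon$. For small $\varepsilon$, this contradicts Lemma 8. ∎

### 6.4. Proof of Theorem C(b)

We use the following estimate of Alesker–Shelukhin [AS] and Sroka [Sr]. On a compact HKT manifold, let $u$ be smooth, with $\Omega+\partial\partial_Ju>0$, $\max u=0$ and $(\Omega+\partial\partial_Ju)^n=f\,\Omega^n$. Then $\|u\|_\infty$ is bounded in terms of the HKT structure and an upper bound for $f$.

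Choose a smooth invariant function $f_1:\mathcal X\to[0,1]$, supported in $\{x_1<-|x|/2\}$ and equal to $1$ on a nonempty open set $\mathcal N$. Choose $\zeta\in C^\infty(\mathcal X)$ with $\Delta_0\zeta=-3$ outside $\mathcal N$. To obtain $\zeta$, solve a Dirichlet problem outside a small ball in $\mathcal N$ and extend smoothly.

Suppose that (b) is false. Then for each smooth invariant $f_2:\mathcal X\to(0,1]$ there are $u\in C^\infty(\mathcal X)$ and $\kappa>0$ with
$$\operatorname{MA}(U_0+u)=\kappa(f_1+f_2)\operatorname{MA}(U_0),\qquad\max u=0.$$
The Hessian of $U=U_0+u$ is positive at a minimum of $u$ and is nowhere singular. So it is positive everywhere. The pair $(u,\kappa)$ is unique: comparing two solutions at the extrema of their difference shows that the constants agree, and the strong maximum principle then applies. Hence $u$ is invariant and $U$ is symmetric.

Since $\Delta_0u>-2$, the maximum of $u-\zeta$ is attained in $\mathcal N$. At that point $0<\operatorname{Hess}U\le\operatorname{Hess}(U_0+\zeta)$. Thus $\kappa\le C_1$, and the quoted estimate gives $-C_2\le u\le0$. Both constants are independent of $f_2$.

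Choose $R_0>1$, also independent of $f_2$, such that
$$U_0|_{r=R_0}-U_0|_{r=1}\ge C_2+1\qquad\text{for }|x|=1.$$
Put $R(x)=R_0|x|^{10}$. Since $\frac12r^3U_r$ increases with $r$, every $x\in\Sigma$ satisfies
$$1\le U|_{r=R_0}-U|_{r=1}\le P(x)\int_1^{R_0}\frac{2\,dr}{r^3}\le P(x). \tag{6.8}$$

Now fix a smooth positive invariant function $f_3$ equal to $|x|^{-22}/\operatorname{MA}(U_0)$ on $\{r\le R_0|x|^{10}\}$. Take $f_2=\varepsilon f_3$. Then $\operatorname{MA}(U)=\kappa\varepsilon|x|^{-22}$ on $\{x\in\mathcal C,\ r\le R(x)\}$. Lemma 8 gives
$$\min_\Sigma P\le C_R\sqrt{C_1\varepsilon}.$$
For small $\varepsilon$, this contradicts (6.8). ∎

Products of $\mathcal X$ with flat quaternionic tori give (b) in every quaternionic dimension $n\ge2$. Indeed, by uniqueness, a solution for the pulled-back density would be invariant under the torus.
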